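# Galois-invariant $\mathbb B_{\rm dR}^+$-local systems: a converse to the Yang–Zuo comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zuo proved that Scholze's $\mathbb B_{\rm dR}^+$-local system of a filtered flat bundle reduces, modulo $t$, to the generalized representation of the associated graded Higgs bundle. We prove a converse on every smooth proper rigid space and modulo every power of $t$. A geometric $\mathbb B_{\rm dR}^+$-local system comes from a filtered flat bundle over a finite extension if and only if its isomorphism class has countable Galois orbit. Modulo $t$, the same condition characterizes graded Higgs bundles. This settles the Yang–Zuo conjecture on Galois-invariant generalized representations. It holds in every rank after a finite unramified extension, and that extension can be necessary already in rank two.

## 1. Introduction

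Let $k$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Put $C=\widehat{\bar k}$ and $G=\mathrm{Gal}(\bar k/k)$, and let $\chi$ be the cyclotomic character. The letter $K$ denotes a finite extension of $k$ in $\bar k$, with absolute Galois group $G_K$. Throughout, $X$ is a smooth, proper, geometrically connected rigid space over $k$.

Fix Fontaine's element $t$. For $1\le m\le\infty$ put $B_m=B_{\rm dR}^+/t^m$ and $\mathbb B_m=\mathbb B_{\rm dR}^+/t^m$, where $t^\infty=0$. A *$\mathbb B_m$-local system on $X_C$* is a locally free $\mathbb B_m$-module of finite rank on the pro-étale site. For $m=1$ this is a generalized $\mathbb Q_p$-representation in the sense of Faltings [Fa]. The group $G$ acts on isomorphism classes by transport of structure, $\mathbb M\mapsto{}^\sigma\mathbb M$.

### Known results

Suppose $X$ is algebraic with semistable reduction. The main theorem of Yang and Zuo [YZ, Thm. 1.1] states that, for a filtered flat bundle $\mathcal E$ on $X$,
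$$\mathbb M^{\rm Sch}(\mathcal E)|_{X_C}/t\ \cong\ \mathbb D^{\rm Fal}(\operatorname{gr}\mathcal E).\tag{1.1}$$
They conjectured that a generalized representation has $G$-invariant class if and only if its Higgs bundle is graded and defined over $k$ [YZ, Conj. 1.8]. The best results on this question that I know are the following.

* Invariance implies that the Higgs field is nilpotent, and in rank two that it is graded [YZ, Thm. 1.7], [Zu, §II.1.3].
* Deninger and Kamlesh [DK] treat representations of the fundamental group of a curve. They assume that the bundle underlying the Higgs bundle is stable, and also that the representation is small or the bundle is étale-stable. Invariance under an open subgroup is then equivalent to the Higgs field being zero and the bundle being defined over $\overline{\mathbb Q}_p$.

More is known when a continuous Galois action is *given*, that is, for local systems on $X$ itself [LZ, Sh, Pe, MW, GMW]. In particular, Petrov [Pe] grades the Higgs bundle using the Sen operator, and shows that geometrically irreducible $\overline{\mathbb Q}_p$-local systems are de Rham up to a twist. Invariance of an isomorphism class provides neither a cocycle condition nor continuity, so no Sen operator is available at the outset.

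### New results

A *Hodge object of level $m$ over $K$* consists of:

* a $\mathbb Z$-graded module $N$ over $\mathcal O_{X_K}[t]/t^m$, with $\deg t=1$, which locally has a finite homogeneous basis;
* a $K[t]$-linear map $D:N\to N\otimes\Omega^1$ of degree $1$ satisfying
$$D(fn)=fD(n)+tn\otimes df,\qquad D^2=0.\tag{1.2}$$

With morphisms of degree $0$, these form a category $\mathcal H_m(K)$. Put $\mathcal H_m(\bar k)=\varinjlim_K\mathcal H_m(K)$. The *weights* of $N$ are the degrees of the basis elements. An object of $\mathcal H_m(\bar k)$ is *normalized* if each indecomposable summand has smallest weight $0$.

Objects of level $1$ are graded Higgs bundles. Objects of level $\infty$ are filtered flat bundles with Griffiths transversality, through the Rees construction $N=\bigoplus_j t^j\,\mathrm{Fil}^{-j}\mathcal E$, $D=t\nabla$.

Let $\mathcal P_m=\mathrm{Fil}^0\mathcal O\mathbb B_{\rm dR}/t^m$ on $X_{C,\text{proét}}$, with the operator $D=t\nabla$. Set
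$$\mathbb D(N)=(N\otimes_{\mathcal O_{X_K}[t]}\mathcal P_m)^{D=0}.$$
For $m=\infty$ this is $\mathbb M^{\rm Sch}(\mathcal E)|_{X_C}$. For $m=1$, in the setting of [YZ], it is $\mathbb D^{\rm Fal}$, by [YZ, Thm. 3.3, Cor. 3.5].

**Theorem A.** *Let $1\le m\le\infty$ and let $\mathbb M$ be a $\mathbb B_m$-local system on $X_C$. The following are equivalent.*

1. *The $G$-orbit of the isomorphism class of $\mathbb M$ is at most countable.*
2. *This class is fixed by an open subgroup of $G$.*
3. *$\mathbb M$ is the restriction of a $\mathbb B_m$-local system on some $X_K$.*
4. *$\mathbb M\cong\mathbb D(N)$ for some $N\in\mathcal H_m(\bar k)$.*

*The functor $\mathbb D$ gives a $G$-equivariant bijection from isomorphism classes of normalized objects of $\mathcal H_m(\bar k)$ to the classes satisfying these conditions. Moreover $\mathbb D(N)/t^n\cong\mathbb D(N/t^n)$ for $n\le m$. For $m=\infty$, the conditions hold as soon as every $\mathbb M/t^n$ with $n<\infty$ satisfies (1).*

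The compatibility with reduction extends (1.1) and follows from known methods. The main new assertion is (1)⇒(4). It needs no hypothesis of rank, smallness, stability, algebraicity or reduction type.

The second theorem determines the field of definition. Let $I\in\mathcal H_m(k)$ be indecomposable with smallest weight $0$. Let $e(I)$ be the Schur index of the division algebra $\operatorname{End}(I)/\mathrm{rad}$.

**Theorem B.** *Let $1\le m\le\infty$.*

1. *For each such $I$ there is a $G$-invariant class $\mathbb V_I$ with $\mathbb V_I^{\oplus e(I)}\cong\mathbb D(I)$. Every $G$-invariant class is uniquely a finite sum $\bigoplus\mathbb V_I^{\oplus n_I}$. It comes from $\mathcal H_m(k)$ if and only if $e(I)\mid n_I$ for all $I$.*
2. *Every $G$-invariant class comes from $\mathcal H_m(k')$ for a finite unramified extension $k'/k$. If $[k:\mathbb Q_p]<\infty$, $X(k)\neq\emptyset$ and the rank is $r$, one can take $[k':k]=\operatorname{lcm}(1,\dots,r)$.*
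3. *For every $p$ there are a finite extension $k/\mathbb Q_p$, a curve $X/k$ with good reduction and a rational point, and a $G$-invariant class of rank two that does not come from $\mathcal H_m(k)$. Even the vector bundle underlying its Higgs bundle is not defined over $k$.*

For $m=1$ this settles [YZ, Conj. 1.8]. The assertion "graded" is true in every rank. The assertion "defined over $k$" is true when the residue field is algebraically closed, and in general requires an unramified extension. In particular, [YZ, Thm. 1.7(ii)] must be read with a finite extension, as it is stated in [Zu].

Combined with complex Hodge theory, Theorem A also gives a converse to (1.1) whose hypothesis involves only the generalized representation.

**Corollary C.** *Let $X$ be projective of dimension $d$, with ample class $H$. Let $E$ be a nilpotent slope-polystable Higgs bundle on $X_C$ with $\mathrm{ch}_1(E)H^{d-1}=\mathrm{ch}_2(E)H^{d-2}=0$. Its generalized representation has countable orbit if and only if it is isomorphic to $\mathbb M^{\rm Sch}(\mathcal E)|_{X_C}/t$ for a filtered flat bundle $\mathcal E$ on some $X_K$.*

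The proof of Theorem A has three steps. At level one we construct a slice, defined over a finite extension of $k$, for the action of changes of basis on Čech data. On this slice the Galois orbit is analytic in $\chi$, and hence constant (§4). Each further power of $t$ is a finite-dimensional problem (§5). Finally, the gradings stabilize, which gives the case $m=\infty$ (§6).

## 2. From local systems to $t$-connections

### 2.1. Galois theory

We use the theorems of Tate and Ax [Ta, Ax].

* For a closed subgroup $H\subset G$, the field $C^H$ is the completion of $\bar k^H$.
* $C(j)^{G_K}=0$ for $j\ne0$.
* Put $K_n=K(\mu_{p^n})$ and $K_\infty=\bigcup K_n$. For large $n$ there are continuous, $K$-linear, $G_K$-equivariant maps $R_n:\widehat K_\infty\to K_n$ with $R_n(z)\to z$ for all $z$.

Call a subgroup $S\subset G$ *large* if its closure is open. Then $S\cap G_K$ is dense in $G_K$ for all sufficiently large $K$. By Baire's theorem, a subgroup of countable index is large.

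The first lemma is a form of Sen's description of the analytic vectors of $\widehat K_\infty$; compare [BC].

**Lemma 2.1.** *Let $f(\lambda)$ be a power series in $\lambda-1$ over $C$, convergent on a closed disc containing $\chi(G_K)$. If $f(\chi(\sigma))=\sigma(f(1))$ for all $\sigma\in G_K$, then $f$ is a constant in $K$.*

*Proof.* The element $z=f(1)$ is fixed by $\ker\chi|_{G_K}$, so it lies in $\widehat K_\infty$. We have $f'(1)=\lim(\tau z-z)/(\chi(\tau)-1)$ as $\chi(\tau)\to1$. Every $R_n$ kills this limit, so $f'(1)=0$.

Differentiating $f(\chi(\sigma)\chi(\tau))=\sigma(f(\chi(\tau)))$ at $\chi(\tau)=1$ gives $\chi(\sigma)f'(\chi(\sigma))=0$. Thus $f'$ has infinitely many zeros in a closed disc, and so vanishes. Finally $z\in C^{G_K}=K$. ∎

**Lemma 2.2.** *Let $Z$ be a finite-dimensional representation of $\mathbb G_m$ over $K$, with action written $\lambda\star a$. Let $Y\subset Z_C$ be Zariski closed and stable under $a\mapsto\chi(\sigma)\star\sigma(a)$ for $\sigma$ in a dense subgroup of $G_K$. Then $Y$ is defined over $K$ and is $\mathbb G_m$-stable.*

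*Proof.* By continuity, $Y$ is stable for all $\sigma\in G_K$. The polynomials of degree at most $n$ form a semilinear representation $\bigoplus_jV_j\otimes_KC(j)$, where the $V_j$ are the weight spaces. By Tate's theorem, the $C(j)$ are pairwise non-isomorphic simple objects with endomorphism ring $K$. The subobject of polynomials vanishing on $Y$ is therefore $\bigoplus_jV'_j\otimes_KC(j)$ for subspaces $V'_j\subset V_j$. ∎

### 2.2. Period sheaves

Let $m<\infty$ and let $\nu:X_{C,\text{proét}}\to X_{C,\text{ét}}$ be the projection. Let $\mathcal O_m=\mathcal O_X\widehat\otimes_kB_m$ be the sheaf of [LZ, §3.1], [DLLZ, §3.1]. For an affinoid $U$ étale over $X_K$, its value on $U_C$ is $\mathcal O(U)\widehat\otimes_KB_m$.

A *$t$-connection over $B_m$* is a finite locally free $\mathcal O_m$-module $M$ with a $B_m$-linear operator $D$ satisfying (1.2). It is *nilpotent* if the Higgs bundle $M/t$ is. By dévissage, $M$ is acyclic on affinoids, so bases of $M/t^n$ on an affinoid lift to bases of $M$.

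We define (ungraded) $t$-connections $N$ over $K[t]/t^m$ in the same way. We write $N_B$ for the base change along $K[t]/t^m\to B_m$.

Let $T_1,\dots,T_d$ be toric coordinates on $U$. Let $\widetilde U\to U_C$ be the tower of $p$-power roots of the $T_i$, and let $\gamma_1,\dots,\gamma_d$ be the standard generators of its Galois group. We use four known facts.

**(P1)** On $\widetilde U$ one has $\mathcal P_m=\mathbb B_m[Y_1,\dots,Y_d]$, where $Y_j=t^{-1}\log([T_j^\flat]/T_j)$. The operator $D$ is $\mathbb B_m$-linear, $DY_j=-d\log T_j$, and $\gamma_iY_j=Y_j+\delta_{ij}$ [Sch, Prop. 6.10, Cor. 6.15].

**(P2)** $R\nu_*\mathcal P_m=\mathcal O_m$ [Sch, Prop. 6.16], [LZ, Lemma 3.7], [DLLZ, §3.3].

**(P3)** A $\mathbb B_1$-local system $V$ has a Higgs field $\theta_V:V\to V\otimes\Omega^1(-1)$, its geometric Sen operator. It is functorial in $V$ and compatible with Galois conjugation. Étale locally, for suitable coordinates, $V(\widetilde U)$ has a basis $e$ with $\gamma_ie=e\exp(\theta_i)$. Here the $\theta_i$ are commuting matrices over $\mathcal O(U_C)$, and up to sign they are the components of $\theta_V$ [Fa], [RC, Thm. 1.0.3 and §3].

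**(P4)** For a filtered flat bundle $\mathcal E$, the sheaf $\mathbb M^{\rm Sch}(\mathcal E)$ is a $\mathbb B_{\rm dR}^+$-local system. There is a filtered horizontal isomorphism $\mathbb M^{\rm Sch}(\mathcal E)\otimes\mathcal O\mathbb B_{\rm dR}\cong\mathcal E\otimes\mathcal O\mathbb B_{\rm dR}$ [Sch, Thm. 7.6].

Say that $\mathbb M$ and $M$ are *associated* if there is a horizontal isomorphism
$$\mathbb M\otimes_{\mathbb B_m}\mathcal P_m\cong M\otimes_{\mathcal O_m}\mathcal P_m.$$
By (P1) and (P2), one recovers $\mathbb M$ from this sheaf as $\ker D$, and $M$ by applying $\nu_*$. So each determines the other, and morphisms on the two sides correspond bijectively. Association is compatible with Galois conjugation and with reduction modulo $t^n$.

The next proposition follows the method of Liu and Zhu [LZ]; see also [ALRS, Prop. 6.7.3].

**Proposition 2.3.** *Let $m<\infty$.*

*(a) Every nilpotent $t$-connection $M$ over $B_m$ is associated with the local system $\mathbb D(M)=(M\otimes\mathcal P_m)^{D=0}$.*

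*(b) Every $\mathbb B_m$-local system whose class has large stabilizer is associated with a $t$-connection.*

*Proof.* (a) Work on quasi-compact objects over $\widetilde U$, with $M$ free. On $W=M\otimes\mathcal P_m$ write $D=\sum D_i\,d\log T_i$. The $D_i$ commute, are $\mathbb B_m$-linear, and satisfy $[D_i,Y_j]=-\delta_{ij}$.

On each $t$-adic graded piece, $D_i$ is a nilpotent matrix independent of $Y$ minus $\partial/\partial Y_i$. Hence $D_i$ is locally nilpotent. Taylor's formula gives $W=\bigoplus_{J\in\mathbb N^d}Y^JW^{D=0}$. Thus $W^{D=0}\cong W/(Y_1,\dots,Y_d)W$ is free over $\mathbb B_m$, and $W=W^{D=0}\otimes\mathcal P_m$.

(b) Put $V=\mathbb M/t$. The $i$-th coefficient of the characteristic polynomial of $\theta_V$ lies in $H^0(X,\mathrm{Sym}^i\Omega^1)\otimes_kC(-i)$. It is fixed by the stabilizer, hence by an open subgroup. So it vanishes for $i>0$, and the matrices $\theta_i$ of (P3) are nilpotent.

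Then $e\exp(-\sum\theta_iY_i)$ is a basis of $V\otimes\mathcal P_1$ fixed by all $\gamma_i$. So $V\otimes\mathcal P_1$ is étale locally free over $\mathcal P_1$, and $R^1\nu_*(V\otimes\mathcal P_1)=0$ by (P2). By dévissage, this basis lifts étale locally to a basis of $\mathbb M\otimes\mathcal P_m$. By (P2) again, $M=\nu_*(\mathbb M\otimes\mathcal P_m)$ is a $t$-connection associated with $\mathbb M$. ∎

A Hodge object $N$ of finite level is nilpotent, since $D$ raises degrees. So $\mathbb D(N)=\mathbb D(N_B)$ is a local system, and $\mathbb D(N)/t^n\cong\mathbb D(N/t^n)$. At level $\infty$ the same holds, by applying $\mathrm{Fil}^0/\mathrm{Fil}^n$ to (P4).

## 3. Matrices and gradings

### 3.1. Čech data

Every $K$-Banach space has an equivalent norm making it a space $c_0(J,K)$, and we always use such norms. Every closed subspace is then the image of a projector of norm at most $1$ [Se2, §1]. The functor $V\mapsto V_C=V\widehat\otimes_KC$ preserves kernels and surjections. In a complex of Banach spaces with finite-dimensional cohomology, the differentials have closed image, and cohomology commutes with this functor.

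Fix a rank $r$ and a finite affinoid cover $(U_i)$ of $X_K$. Put
$$P=\prod_iM_r(\mathcal O(U_i)),\qquad Q=\prod_{i,j}M_r(\mathcal O(U_{ij}))\times\prod_iM_r(\Omega^1(U_i)).$$
The space $Q$ is a Banach $P$-bimodule. For $x=(g_{ij},A_i)$, we set $fx=(f_ig_{ij},f_iA_i)$ and $xf=(g_{ij}f_j,A_if_i)$.

Let $m<\infty$ and let $\Lambda$ be $K[t]/t^m$ or $B_m$. After enlarging $K$ and refining the cover, a given $t$-connection over $\Lambda$ has bases $e_i$ on the $U_i$. This uses that rational subsets over $C$ are defined over finite extensions of $k$. Writing $e_j=e_ig_{ij}$ and $De_i=e_iA_i$, we obtain a point $x\in Q\widehat\otimes\Lambda$ satisfying
$$g_{ii}=1,\quad g_{ij}g_{jl}=g_{il},\quad t\,dg_{ij}+A_ig_{ij}=g_{ij}A_j,\quad t\,dA_i+A_i\wedge A_i=0.\tag{3.1}$$
Conversely, each solution defines a $t$-connection. A morphism $x\to y$ is an element $f\in P\widehat\otimes\Lambda$ with
$$t\,df+yf-fx=0,\qquad\text{where } df=(0,df_i).\tag{3.2}$$
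The connection $\nabla=t^{-1}D$ on the period sheaf is defined over $k$. Hence conjugation by $\sigma\in G_K$ on $t$-connections over $B_m$ is given by
$$(g,A)\longmapsto(\sigma g,\ \chi(\sigma)^{-1}\sigma A).\tag{3.3}$$

If $x$ describes a Higgs bundle $E$, put $\delta_x(f)=fx-xf$. Up to signs, $\delta_x$ is the first differential of the total Čech complex of the Higgs complex of $\mathcal End(E)$. The linearization of (3.1) cuts out the $1$-cocycles of this complex. By Kiehl's theorem [Ki], the complex has finite-dimensional cohomology. Therefore:

$(\ast)$ *$\delta_x$ has finite-dimensional kernel and closed image. The image has finite codimension in the space of $1$-cocycles.*

**Lemma 3.1.** *For $t$-connections $N,N'$ over $K[t]/t^m$, the space $\operatorname{Hom}(N,N')$ is finite-dimensional over $K$, and*
$$\operatorname{Hom}(N_B,N'_B)=\operatorname{Hom}(N,N')\otimes_{K[t]/t^m}B_m.$$
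*If $N_B\cong N'_B$, then $N\cong N'$.*

*Proof.* Finiteness follows from properness. Let $\mathcal C$ and $\mathcal C_B$ be the total Čech–de Rham complexes of $\mathcal Hom(N,N')$ and $\mathcal Hom(N_B,N'_B)$. On each $t$-adic graded piece, the map $\mathcal C\otimes B_m\to\mathcal C_B$ is $(\mathcal C/t)\otimes_KC\to(\mathcal C/t)\widehat\otimes_KC$. This is a quasi-isomorphism by Kiehl's theorem. Since $B_m$ is flat over $K[t]/t^m$, taking $H^0$ gives the formula.

The last claim is the Noether–Deuring argument. Choose $K$-bases $u_i$ of $\operatorname{Hom}(N,N')$ and $v_j$ of $\operatorname{Hom}(N',N)$. The determinant of $(\sum b_jv_j)(\sum a_iu_i)$ on $N/t$ is a polynomial in $(a,b)$ over $H^0(X_K,\mathcal O)=K$. It is nonzero at a $C$-point, hence at a $K$-point. At that point $\sum a_iu_i$ is an isomorphism. ∎

### 3.2. Gradings

Let $N$ be a $t$-connection over $K[t]/t^m$ and let $\lambda\in K^\times$. Let $N^\lambda$ be the same $\mathcal O_{X_K}$-module with $t,D$ replaced by $\lambda^{-1}t,\lambda^{-1}D$. Its matrices are $(g(\lambda t),\lambda^{-1}A(\lambda t))$. The next lemma is Simpson's argument [Si, Lemma 4.1].

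**Lemma 3.2.** *Let $m<\infty$. Suppose $(N^\lambda)_B\cong N_B$ for some $\lambda\in K^\times$ that is not a root of unity. After a finite extension of $K$, $N$ underlies a Hodge object.*

*Proof.* By Lemma 3.1 there is an $\mathcal O$-linear automorphism $f$ of $N$ with $ft=\lambda tf$ and $fD=\lambda Df$. By properness, $f$ satisfies a polynomial over $K$. Enlarge $K$ to split it, and write $N=\bigoplus N_\alpha$ as a sum of generalized eigenspaces. Both $t$ and $D$ carry $N_\alpha$ into the part with eigenvalue $\lambda\alpha$.

Choose representatives $\alpha$ of $K^\times/\lambda^{\mathbb Z}$, and put $N_{\lambda^j\alpha}$ in degree $j$. Homogeneous local bases of $N/t$ lift to homogeneous local bases of $N$. ∎

**Lemma 3.3.** *If $w+3\le n\le m\le\infty$, reduction $\mathcal H_m(K)\to\mathcal H_n(K)$ is an equivalence between the subcategories of objects with weights in $[0,w]$.*

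*Proof.* Use homogeneous bases. The entries of $g$, of $A$, of morphisms, and of the equations (3.1) and (3.2) are homogeneous in $t$ of degree at most $w+2<n$. Reduction modulo $t^n$ is bijective in these degrees. ∎

Hence, for all $m\le\infty$, the categories $\mathcal H_m(K)$ and $\mathcal H_m(\bar k)$ have finite-dimensional Hom spaces, which commute with algebraic extension of the base field. Idempotents split, so the Krull–Schmidt theorem holds.

The next lemma adapts a result of Gordon and Green [GG].

**Lemma 3.4.** *Let $m\le\infty$. Normalized objects $N,N'\in\mathcal H_m(\bar k)$ with $\mathbb D(N)\cong\mathbb D(N')$ are isomorphic.*

*Proof.* By Lemma 3.3 we may assume $m<\infty$. Then $N_B\cong N'_B$, so $N$ and $N'$ are isomorphic as ungraded $t$-connections by Lemma 3.1.

Let $L$ be an indecomposable Hodge object. Its ungraded endomorphisms form a finite-dimensional graded algebra $R$, and $R_0$ is local. We claim that $R$ is local. The radical is stable under the automorphisms $\lambda^{\deg}$, so the semisimple quotient $\bar R$ is graded. Suppose $0\ne a\in\bar R_j$ with $j\ne0$. The trace form is nondegenerate, so $\operatorname{tr}(ab)\ne0$ for some $b\in\bar R_{-j}$. Then $ab$ is a non-nilpotent element of the local algebra $\bar R_0$, hence a unit. This is impossible, since $a$ is nilpotent. So $\bar R=\bar R_0$, which proves the claim.

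By ungraded Krull–Schmidt, the indecomposable summands of $N$ and $N'$ are matched by ungraded isomorphisms $u:L\to L'$. Decompose $u$ and $v=u^{-1}$ into homogeneous components. Since $\sum_jv_{-j}u_j=1$, some $v_{-j}u_j$ is a unit, and then $u_j$ is an isomorphism. Both smallest weights are $0$, so $j=0$. ∎

## 4. Level one

**Proposition 4.1.** *Let $E$ be a Higgs bundle on $X_C$ whose class has large stabilizer $S$ for the action (3.3). Then $E\cong N_B$ for some $N\in\mathcal H_1(\bar k)$.*

*Proof.* We enlarge $K$ finitely many times without changing notation. Assume $S\cap G_K$ is dense in $G_K$. Let $x=(g,A)\in Q_C$ describe $E$, and put $x_\lambda=(g,\lambda A)$. Write $y\sim z$ if $z=uyu^{-1}$ for some $u\in P_C^\times$. The hypothesis gives
$$\sigma(x)\sim x_{\chi(\sigma)}\qquad(\sigma\in S\cap G_K).\tag{4.1}$$
This remains true when $x$ is replaced by a conjugate. We construct a slice in the manner of Kuranishi, taking care that it is defined over $K$.

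*Step 1: a rational complement to the endomorphisms.* Let $n=\dim\ker\delta_x$. The coordinate functionals of $P=c_0(J,K)$ separate the points of $P_C$. So $n$ of them restrict to a basis of the dual of $\ker\delta_x$. Their common kernel $W\subset P$ satisfies $P_C=\ker\delta_x\oplus W_C$. By $(\ast)$ and the open mapping theorem, there is $c>0$ with $\|\delta_xw\|\ge c\|w\|$ on $W_C$.

*Step 2: a rational slice.* Enlarge $K$ and choose $x'\in Q$ so close to $x$ that $\|\delta_x-\delta_{x'}\|<c$. Then $\|\delta_{x'}w\|\ge c\|w\|$ on $W$. Projecting onto the closed subspace $\delta_{x'}(W)$, we obtain a $K$-linear map
$$\ell:Q\to W,\qquad \ell\,\delta_{x'}|_W=1,\qquad\|\ell\|\le c^{-1}.$$
On $W_C$ we have $\|\ell\delta_x-1\|<1$, so $\ell\delta_x$ is invertible.

Consider the analytic map
$$\Phi(w)=\ell\big((1+w)x(1+w)^{-1}\big).$$
Its derivative at $0$ is $\ell\delta_x$. By the inverse function theorem, $\Phi$ is injective and open near $0\in W_C$. Since $W\otimes_K\bar k$ is dense in $W_C$, we may replace $x$ by a nearby conjugate and enlarge $K$ so that
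$$b:=\ell(x)\in W.$$
For the new $x$, the map $\ell\delta_x$ is still invertible on $W_C$, and the lower bound of Step 1 still holds. From now on $\Phi$ refers to the new $x$.

*Step 3: if $z\sim x$, $\ell(z)=b$, and $z$ is close enough to $x$, then $z=x$.* The space $\mathcal I=\{f\in P_C:fx=zf\}$ has dimension $n$, because $z\sim x$. For $z$ close to $x$ and $w\in W_C$,
$$\|wx-zw\|=\|\delta_xw-(z-x)w\|\ge c\|w\|.$$
Thus $\mathcal I\cap W_C=0$. As $W_C$ has codimension $n$, we get $P_C=\mathcal I\oplus W_C$.

Choose $w\in W_C$ with $1+w\in\mathcal I$. Then $wx-zw=z-x$, so $\|w\|\le c^{-1}\|z-x\|$ is small. Hence $z=(1+w)x(1+w)^{-1}$ and $\Phi(w)=b=\Phi(0)$. It follows that $w=0$ and $z=x$.

*Step 4: the Galois orbit is analytic.* By the implicit function theorem, there is a convergent power series $w(\lambda)$ in $\lambda-1$, with values in $W_C$ and $w(1)=0$, such that
$$y(\lambda)=(1+w(\lambda))\,x_\lambda\,(1+w(\lambda))^{-1}$$
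satisfies $\ell(y(\lambda))=b$.

Let $\sigma\in S\cap G_K$ be near $1$, and put $z=\sigma^{-1}(y(\chi(\sigma)))$. Then $z\sim x$ by (4.1). Also $\ell(z)=b$, since $\ell$ and $b$ are defined over $K$. Finally, $\|z-x\|=\|y(\chi(\sigma))-\sigma x\|$ tends to $0$ as $\sigma\to1$. Step 3 therefore gives
$$y(\chi(\sigma))=\sigma(x)=\sigma(y(1)).$$
By density and continuity, this holds for all $\sigma\in G_K$ after enlarging $K$.

*Step 5: conclusion.* Apply Lemma 2.1 to each coordinate of $y$. We find that $y$ is constant and $x\in Q$. So $x$ defines a Higgs bundle $N$ over $K$, and $x_\lambda\sim x$ for all $\lambda$ near $1$. Lemma 3.2 provides the grading. ∎

## 5. Higher finite levels

**Proposition 5.1.** *For every finite $m$, a $t$-connection over $B_m$ whose class has large stabilizer is isomorphic to $N_B$ for some $N\in\mathcal H_m(\bar k)$.*

*Proof.* We use induction, starting from Proposition 4.1. Let $M$ be a $t$-connection over $B_{m+1}$ with large stabilizer $S$. By induction, $M/t^m\cong N_B$ with $N\in\mathcal H_m(K)$. We may assume that $S\cap G_K$ is dense in $G_K$.

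Choose homogeneous bases $e_i$ of $N$. Let $x\in Q[t]$ be the polynomial of degree less than $m$ representing its matrices. Let $\delta:P\to Q$ be the differential attached to the Higgs bundle $N/t$.

*Step 1: the lifts.* Every lift of $N_B$ to $B_{m+1}$ has matrices $x+t^ma$ with $a\in Q_C$. Modulo $t^{m+1}$, the equations (3.1) become an inhomogeneous linear equation
$$L(a)=o.$$
Here the continuous linear map $L$ and the element $o$ are defined over $K$, and $\ker L$ is the space of $1$-cocycles in $(\ast)$. Write $M_a$ for the lift attached to a solution $a$. The change of basis $1+t^mf$ shows that $M_a\cong M_{a+\delta f}$ for $f\in P_C$.

*Step 2: the two actions.* Let $h_i(\lambda)$ be the diagonal matrix $\lambda^{\deg}$ in the basis $e_i$. Homogeneity of $x=(g,A)$ means that
$$h_i\,g_{ij}(\lambda t)\,h_j^{-1}=g_{ij}(t),\qquad\lambda^{-1}h_i\,A_i(\lambda t)\,h_i^{-1}=A_i(t).$$
Define a linear action of $\mathbb G_m$ on $Q$, with finitely many weights, by
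$$\lambda\star(a_{ij},a_i)=(\lambda^mh_ia_{ij}h_j^{-1},\ \lambda^{m-1}h_ia_ih_i^{-1}).$$
Apply (3.3), followed by the constant change of basis $h(\chi(\sigma))$. This gives
$${}^\sigma M_a\cong M_{\chi(\sigma)\star\sigma(a)}\qquad(\sigma\in G_K).\tag{5.1}$$
If $a$ is defined over a finite extension $K'$ of $K$, then $x+t^ma$ defines a $t$-connection $N_a$ over $K'[t]/t^{m+1}$. The same computation gives
$$(N_a)_B=M_a,\qquad(N_a^\lambda)_B\cong M_{\lambda\star a}\quad(\lambda\in K'^\times).\tag{5.2}$$

*Step 3: reduction to finite dimension.* By $(\ast)$, $\delta(P)$ has finite codimension in $L^{-1}(Ko)$. Choose a finite-dimensional $\mathbb G_m$-stable subspace $Z\subset Q$ with $L^{-1}(Ko)\subset Z+\delta(P)$. This inclusion persists over $C$, since completed base change preserves kernels and surjections. Hence
$$O=\{a\in Z_C: L(a)=o\text{ and }M_a\cong M\}$$
is nonempty. By (5.1), it is stable under $a\mapsto\chi(\sigma)\star\sigma(a)$ for $\sigma\in S\cap G_K$.

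*Step 4: $O$ is constructible.* Fix $b\in O$, and let $a\in Z_C$ satisfy $L(a)=o$. For $u\in\operatorname{End}(N_B)$, choose a lift $\tilde u\in P\widehat\otimes B_{m+1}$. The expression
$$t\,d\tilde u+(x+t^mb)\tilde u-\tilde u(x+t^ma)$$
is $t^m$ times an element of $Q_C$. Let $\mathrm{ob}_a(u)$ be the class of this element in $Q_C/\delta(P_C)$. It does not depend on $\tilde u$. By (3.2), it vanishes exactly when $u$ lifts to a morphism $M_a\to M_b$. It is affine in $a$. It is $B_m$-linear in $u$, where $B_m$ acts on the target through $C$.

Let $u_1,\dots,u_s$ be a $K$-basis of the ungraded endomorphisms of $N$. By Lemma 3.1, they generate $\operatorname{End}(N_B)$ over $B_m$. A morphism is invertible if and only if it is invertible modulo $t$. So $M_a\cong M_b$ if and only if there is $(c_i)\in C^s$ with
$$\sum c_i\,\mathrm{ob}_a(u_i)=0,\qquad\det\Big(\sum c_iu_i\bmod t\Big)\ne0.$$
These are polynomial conditions on $(a,c)$. By Chevalley's theorem, $O$ is constructible.

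*Step 5: conclusion.* Let $Y_1$ be the Zariski closure of $O$, and $Y_2$ the Zariski closure of $Y_1\setminus O$. By constructibility, $Y_1\setminus Y_2$ is a nonempty subset of $O$. By Lemma 2.2, both $Y_1$ and $Y_2$ are defined over $K$ and are $\mathbb G_m$-stable.

Choose a $\bar k$-point $a$ of $Y_1\setminus Y_2$. Then $\lambda\star a\in O$ for $\lambda=1+p$. By (5.2), $(N_a^\lambda)_B\cong M\cong(N_a)_B$. Lemma 3.2 makes $N_a$ a Hodge object after a finite extension. ∎

## 6. Proofs of Theorem A and Corollary C

Compatibility with reduction was proved in §2, and injectivity on normalized objects is Lemma 3.4. Shifting the gradings of summands does not change $\mathbb D(N)$. So every $\mathbb D(N)$ comes from a normalized object.

**(4)⇒(3), and equivariance.** On $X_{\text{proét}}$ consider the graded algebra
$$\mathcal A=\bigoplus_{j\in\mathbb Z}\mathrm{Fil}^{-j}\mathcal O\mathbb B_{\rm dR}/\mathrm{Fil}^{m-j}\mathcal O\mathbb B_{\rm dR},\qquad\mathrm{Fil}^\infty=0.$$
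Let the variable of $K[t]$ act through the inclusions $\mathrm{Fil}^{-j}\subset\mathrm{Fil}^{-j-1}$, and let $D$ be the degree-one operator induced by $\nabla$. Over $X_C$, multiplication by the period $t^j$ identifies $\mathcal A^j$ with $\mathcal P_m$.

Hence, for $N\in\mathcal H_m(K)$, the horizontal sections of degree $0$ in $N\otimes_{\mathcal O[t]}\mathcal A$ form a sheaf on $X_{K,\text{proét}}$ that restricts to $\mathbb D(N)$. It is a local system, since $X_{\bar k}\to X_K$ is a pro-étale cover. As $\mathcal A$ is defined over $k$, we also get ${}^\sigma\mathbb D(N)\cong\mathbb D({}^\sigma N)$ for all $\sigma\in G$.

**(3)⇒(2)⇒(1)** is clear.

**(1)⇒(4) for $m<\infty$.** The stabilizer of $\mathbb M$ is large. By Proposition 2.3, $\mathbb M$ is associated with a $t$-connection, which has the same stabilizer. Apply Proposition 5.1.

**(1)⇒(4) for $m=\infty$.** Assume only that each $\mathbb M/t^n$ has countable orbit. Choose normalized $N_n\in\mathcal H_n(\bar k)$ with $\mathbb D(N_n)\cong\mathbb M/t^n$. We must show that the weights and fields of definition do not grow with $n$.

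By Lemma 3.4, $N_n$ is obtained from $N_{n+1}/t^n$ by shifting indecomposable summands. So the number of indecomposable summands of $N_n$ is non-increasing in $n$. It is therefore constant for $n\ge n_0$, say. For such $n$, each indecomposable summand of $N_{n+1}$ stays indecomposable modulo $t^n$, with the same weights. Thus $N_{n+1}/t^n$ is normalized, and it is isomorphic to $N_n$.

It follows that the weights of all $N_n$ with $n\ge n_0$ lie in one interval $[0,w]$. By Lemma 3.3, there is a single $N\in\mathcal H_\infty(\bar k)$ with $N/t^n\cong N_n$ for all large $n$.

It remains to choose compatible isomorphisms. Each module
$$H_n=\operatorname{Hom}(\mathbb D(N)/t^n,\ \mathbb M/t^n)$$
contains an isomorphism. By §2.2 and Lemma 3.1, it has finite length over $B_{\rm dR}^+$. So $(H_n)$ satisfies the Mittag-Leffler condition, and the image of $\varprojlim H_n$ in $H_1$ equals the image of $H_n$ for large $n$. Both local systems are $t$-adically complete. We obtain a morphism $\mathbb D(N)\to\mathbb M$ that is invertible modulo $t$, hence invertible. This proves Theorem A. ∎

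*Proof of Corollary C.* The "if" direction follows from Theorem A. Conversely, suppose the orbit of $\mathbb D(E)$ is countable. Then $E\cong N_B$ with $N\in\mathcal H_1(\bar k)$. By GAGA, $X_{\bar k}$, $H$ and $N$ descend to a countable algebraically closed subfield $F\subset\bar k$. Embed $F$ in $\mathbb C$. Polystability and the Chern numbers are unchanged by extension of algebraically closed fields.

By Simpson [Si, Cor. 1.3, Cor. 4.2], a polystable graded Higgs bundle with these Chern numbers zero is the Higgs bundle of a complex variation of Hodge structure. So $N_{\mathbb C}$ is isomorphic, as a Higgs bundle, to the associated graded of a filtered flat bundle. Spread out that bundle and the isomorphism over a finitely generated $F$-algebra, and specialize at an $F$-point. This gives $\mathcal E$ over some $K$ with $(\operatorname{gr}\mathcal E)_C\cong E$. Compatibility of $\mathbb D$ with reduction finishes the proof. ∎

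## 7. Proof of Theorem B

**(1)** Let $I\in\mathcal H_m(k)$ be indecomposable with smallest weight $0$. Put $\Delta=\operatorname{End}(I)/\mathrm{rad}$, with centre $F$, and put $e=e(I)$. Then
$$\operatorname{End}(I_{\bar k})/\mathrm{rad}=\Delta\otimes_k\bar k=\prod_{F\hookrightarrow\bar k}M_e(\bar k),$$
and $G$ permutes the factors transitively. Lifting idempotents gives
$$I_{\bar k}\cong(N_1\oplus\dots\oplus N_{[F:k]})^{\oplus e},$$
where the $N_i$ are pairwise non-isomorphic indecomposables forming one $G$-orbit. They have the same weights, so they are normalized. Put $\mathbb V_I=\mathbb D(\bigoplus N_i)$.

Every orbit of normalized indecomposables arises in this way. Indeed, an object defined over $K$ is a summand of the base change to $\bar k$ of its restriction of scalars to $k$.

The orbit also determines $I$. If $I$ and $I'$ give the same orbit, then $I^{\oplus e(I')}$ and $I'^{\oplus e(I)}$ become isomorphic over some $K$. Restricting scalars to $k$ and applying Krull–Schmidt gives $I\cong I'$.

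By Theorem A, invariant classes correspond to normalized objects whose multiplicities are constant on $G$-orbits. This gives the unique decomposition. The classes coming from $\mathcal H_m(k)$ are the sums of the classes $\mathbb D(I)=\mathbb V_I^{\oplus e(I)}$, which gives the divisibility criterion.

**(2)** Every central simple algebra over $F$ is split by a finite unramified extension [Se3, Ch. XII]. So there is a finite unramified $k'/k$ such that $\Delta\otimes_kk'$ is a product of matrix algebras over fields, for each of the finitely many $I$ that occur. All indecomposable summands of these $I_{k'}$ have Schur index $1$. Now apply (1) over $k'$.

Suppose $[k:\mathbb Q_p]<\infty$ and $X(k)\neq\emptyset$. By Wedderburn's principal theorem, $\Delta$ lifts to a subalgebra of $\operatorname{End}(I)$. It therefore acts on the fibre of $I/t$ at a rational point, which has $k$-dimension $e\operatorname{rk}\mathbb V_I$. Hence $e^2[F:k]$ divides $e\operatorname{rk}\mathbb V_I$, and so $e[F:k]\le r$.

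Let $f$ be the residue degree of $F/k$, and let $k'/k$ be unramified of degree $n=\operatorname{lcm}(1,\dots,r)$. Since $ef\le r$, we have $ef\mid n$. Each factor of $F\otimes_kk'$ has degree $n/f$ over $F$. This degree is divisible by $e$, so the factor splits $\Delta$ by local class field theory.

**(3)** We first choose a totally ramified extension $F/\mathbb Q_p$, a quaternion division algebra $\Delta$ over $F$, and a finite subgroup $\Pi\subset\Delta^\times$ that spans $\Delta$.

* For $p=2$, take $F=\mathbb Q_2$, $\Delta=(-1,-1)_F$, and the quaternion group of order $8$.
* For odd $p$, take $F=\mathbb Q_p(\zeta_p+\zeta_p^{-1})$ and $\Delta=\mathbb Q_p(\zeta_p)\oplus\mathbb Q_p(\zeta_p)j$. Here $j\zeta_pj^{-1}=\zeta_p^{-1}$, and $j^2$ is a generator of $\mu_{p-1}$. The unit $j^2$ has nonsquare residue, so it is not a norm from the ramified quadratic extension $\mathbb Q_p(\zeta_p)/F$. Thus $\Delta$ is a division algebra. Take $\Pi=\langle\zeta_p,j\rangle$.

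The Godeaux–Serre construction [Se1, Prop. 15] gives a smooth complete intersection curve $Y_0$ with a free action of $\Pi$. It uses only general linear sections of a quotient of projective space, so it works over the infinite field $\bigcup_{n\text{ odd}}\mathbb F_{p^n}$. The cover $Y_0\to X_0=Y_0/\Pi$ is defined over $\mathbb F_{p^n}$ for some odd $n$. By the Weil bound, we may choose $n$ so that $X_0$ has a rational point.

Let $k/F$ be unramified of degree $n$. Since $n$ is odd, $\Delta_k=\Delta\otimes_Fk$ is still a division algebra. Lift $X_0$ to a smooth projective curve over $\mathcal O_k$. The étale cover and the rational point lift with it. On generic fibres we obtain an étale $\Pi$-cover $q:Y\to X$, with $Y$ geometrically connected.

Let $\Pi$ act on $\Delta_k$ by left multiplication, and put
$$\mathcal E=(q_*\mathcal O_Y\otimes_k\Delta_k)^\Pi.$$
This bundle has rank $4$. Give it its natural flat connection and the trivial filtration. Since $H^0(Y,\mathcal O)=k$, its algebra of $\mathcal O$-linear endomorphisms is $\operatorname{End}_{k[\Pi]}(\Delta_k)=\Delta_k^{\rm op}$. All of them are horizontal.

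The corresponding $I\in\mathcal H_m(k)$ is therefore indecomposable, with $e(I)=2$. By (1), $\mathbb V_I$ is a $G$-invariant class of rank $2$ that does not come from $\mathcal H_m(k)$.

Its Higgs bundle is $(E,0)$, where $E^{\oplus2}\cong\mathcal E_C$. If $E$ descended to a bundle $E_0$ on $X$, Lemma 3.1 would give $\mathcal E\cong E_0^{\oplus2}$. This is impossible, because $\operatorname{End}(\mathcal E)$ is a division algebra. ∎
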